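\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Faces of rational functions with positive real part}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The analytic functions on the polydisk $\D^d$ with positive real part and $f(0)=1$ form a compact convex set. For every $d\geq 2$ we classify the faces generated by those $f$ whose Cayley transform is rational inner. Up to affine isomorphism they are exactly the compact convex sets cut out by a semialgebraic family of half-spaces of dimension at most $d-1$, and each of these occurs inside every open subset. We also give a linear criterion, valid in all dimensions, for such an $f$ to be an extreme point. As an application, we show that the sums of squares formula for stable polynomials in two variables has no finite analogue in three or more variables, whatever weights and denominators are allowed.
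\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $PRP_d$ for the set of holomorphic functions on the polydisk $\D^d$ that have positive real part and equal $1$ at the origin. It is convex, and it is compact under locally uniform convergence. At the 1970 ICM, Rudin \cite{RudinICM} asked for its extreme points.

When $d=1$, the Herglotz theorem identifies $PRP_1$ with the probability measures on the circle $\T$. The extreme points are then the point masses, and the finite dimensional faces are simplices. When $d\geq 2$, the representing measures must satisfy infinitely many linear constraints, and this picture breaks down. Forelli \cite{Forelli} proved that the Cayley transform of an extreme point is irreducible. McDonald \cite{McDonald2} found an extreme point whose measure is absolutely continuous.

Knese \cite{Knese} proposed studying Rudin's problem on the dense subclass $PRPR_d$ of those $f\in PRP_d$ for which $(f-1)/(f+1)$ is a rational inner function. By \cite[Chapter 5]{FTIP}, such a function can be written as
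\begin{equation}\label{fp}
f=\frac{p+\tilde p}{p-\tilde p},\qquad \tilde p(z)=z^n\,\overline{p(1/\bar z)}.
\end{equation}
Here $p$ is a polynomial of multidegree at most $n=(n_1,\dots,n_d)$ with no zeros in $\D^d$, the polynomials $p$ and $\tilde p$ are coprime, and $\tilde p(0)=0$.

Let $\mcF(f)$ denote the smallest face of $PRP_d$ containing $f$. Thus $g\in\mcF(f)$ when $g\in PRP_d$ and the segment from $g$ to $f$ can be prolonged past $f$ within $PRP_d$. The function $f$ is extreme when $\mcF(f)=\{f\}$. The first question below is Knese's, and the second asks for the rest of the facial structure.

\begin{quote}
For which $f\in PRPR_d$ is $\mcF(f)$ a single point?\\
Which convex sets have the form $\mcF(f)$ with $f\in PRPR_d$?
\end{quote}

We answer both questions for all $d$. The starting point is a theorem of McDonald. Let $V_n$ be the real vector space of polynomials $v$ of multidegree at most $n$ with $v=\tilde v$ and $v(0)=0$. For $v\in V_n$ put
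\[
f_v=f+\frac{2v}{p-\tilde p}.
\]

\begin{theorem}[McDonald \cite{McDonald1}; see also \cite{Knese}]\label{McDonald}
If $f\in PRPR_d$ is written as in \eqref{fp}, then every member of $\mcF(f)$ equals $f_v$ for some $v\in V_n$.
\end{theorem}

The theorem does not say which $v$ occur. Knese found necessary conditions on $v$ at the boundary zeros of $p$. For $d=2$ he proved that $f$ is extreme if $p-\tilde p$ is irreducible and $p$ is \emph{saturated}, meaning that all common zeros of $p$ and $\tilde p$ lie on $\T^2$. He conjectured the converse.

Our first result determines the admissible $v$ in any number of variables. Let
\[
X=\{x\in\T^d: p(x)=\tilde p(x)\neq 0\},\qquad
W=\{v\in V_n: v/p \text{ is bounded on } X\}.
\]
For $v\in V_n$ the function $v/p$ is real on $X$.

\begin{theorem}\label{criterion}
If $f\in PRPR_d$, then
\[
\mcF(f)=\{f_v: v\in W,\ v/p\geq -1 \text{ on } X\}.
\]
In particular, $f$ is an extreme point of $PRP_d$ if and only if $W=\{0\}$.
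\end{theorem}

For example, let $p=c-z_1-z_2$ with $c\geq 2$. Then $X$ lies on the circle $z_1z_2=1$, the members of $V_{(1,1)}$ are $v=az_1+\bar az_2$, and
\[
\frac vp=\frac{2\re(az_1)}{c-2\re z_1}\quad\text{on } X.
\]
For $c>2$ the face is the disk $|1-a|\leq c/2$. For $c=2$ the quotient is bounded only if $a=0$, so $f$ is extreme. The cases $c=2,3$ are worked out in \cite{Knese}.

Theorem \ref{criterion} is the easy part of the paper. It is the polydisk counterpart of the description of interlacers of a hyperbolic polynomial by Kummer, Plaumann and Vinzant \cite[Theorem 2.1]{KPV}. It shows that $\mcF(f)$ is cut out by linear inequalities indexed by a semialgebraic set of dimension at most $d-1$. Our main theorem says that there is no other restriction. For $S\subset\R^e$, write
\[
S^\circ=\{y\in\R^e: 1+\langle s,y\rangle\geq 0\text{ for all } s\in S\}
\]
for the polar of $S$.

\begin{theorem}\label{main}
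Let $d\geq2$, and let $K$ be a nonempty compact convex set of finite dimension. The following are equivalent.
\begin{enumerate}
\item $K$ is affinely isomorphic to $\mcF(f)$ for some $f\in PRPR_d$.
\item $K$ is affinely isomorphic to $S^\circ$ for some compact semialgebraic set $S$ of dimension at most $d-1$.
\item Every nonempty open subset of $PRP_d$ contains a face $\mcF(f)$, with $f\in PRPR_d$, that is affinely isomorphic to $K$.
\end{enumerate}
\end{theorem}

On the bidisk, for instance, the faces of rational functions are precisely the compact polars of semialgebraic sets of dimension at most one. The class grows strictly with $d$.

\begin{corollary}\label{examples}
Let $d\geq 2$. Among the faces $\mcF(f)$ with $f\in PRPR_d$ one finds, up to affine isomorphism, every polytope and every compact convex semialgebraic set of dimension at most $d$. The Euclidean ball of dimension $e$ is among them if and only if $e\leq d$.
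\end{corollary}

The classification also bears on sums of squares. If $p\in\C[z_1,z_2]$ has no zeros in $\D^2$, then by Cole and Wermer \cite{CW}
\begin{equation}\label{sos}
|p|^2-|\tilde p|^2=(1-|z_1|^2)\sigma_1+(1-|z_2|^2)\sigma_2,
\end{equation}
where each $\sigma_j$ is a sum of squared moduli of polynomials whose degrees are bounded in terms of $n$. The literal analogue of \eqref{sos} is known to fail in three variables, because von Neumann's inequality does \cite{Var}. We can rule out every finite substitute.

\begin{corollary}\label{nosos}
For each $d\geq3$ there is a multidegree $n$ with the following property. Let $w_1,\dots,w_r$ be any nonnegative functions on $\D^d$, and let $L$ be any finite dimensional space of functions on $\D^d$. Then there is a polynomial $p$ of multidegree at most $n$, with no zeros in $\D^d$, such that $|p|^2-|\tilde p|^2$ is not of the form $\sum w_i\sigma_i$ with each $\sigma_i$ a sum of squared moduli of members of $L$.
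\end{corollary}

The closest earlier work on the shape of such faces concerns real algebraic curves. Kummer, Naldi and Plaumann \cite{KNP} study extreme interlacers of hyperbolic plane curves. Baldi, Blekherman and Sinn \cite{BBS} study faces of cones of nonnegative forms on curves. Saunderson \cite{Saunderson} shows that the interlacers of a ternary hyperbolic form have a semidefinite description. These papers start with a curve and analyze its cone. We start with the convex set and must produce the hypersurface.

There are two obstacles to doing so. First, the zero set of $p-\tilde p$ has the special property that all of its sheets over the torus are real, while $S$ is arbitrary. In Sections \ref{covers} and \ref{secmeasure} we cover $S$ by a hypersurface of this kind, building on Scheiderer's method \cite{Sch1} for finding totally real divisors. Second, this hypersurface carries many unwanted perturbations. We remove them by attaching further hypersurfaces, each carrying a measure that can only be rescaled, whatever happens on the earlier ones. These rigid measures are built in Section \ref{rigid}, and the pieces are assembled in Section \ref{completion}.

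The resulting denominators $p-\tilde p$ have many factors. We do not determine which faces occur for irreducible denominators, and we do not address Rudin's question outside $PRPR_d$.

\section{Proof of Theorem \ref{criterion}}

Put $q=p-\tilde p$, so that $f_v=(p+\tilde p+2v)/q$. As in \cite{McDonald1, Knese}, we use the slices $g_\zeta(t)=g(t\zeta)$, where $\zeta\in\T^d$. We claim that for $v\in V_n$,
\begin{equation}\label{claim}
f_v\in PRP_d \iff v/p\geq-1\text{ on } X.
\end{equation}

If $x\in X$, then the slice $f_x$ has a pole at $t=1$. Since $\re f_x>0$ in $\D$, this pole is simple and $(1-t)f(tx)$ has a positive limit as $t\nearrow1$. The corresponding limit for $f_v$ is $1+v(x)/p(x)$ times as large. This proves the forward implication.

For the converse, note that the common zeros of $p$ and $\tilde p$ form a set of codimension at least two that misses the origin. Hence $p_\zeta$ and $\tilde p_\zeta$ have no common root for a dense set of $\zeta\in\T^d$. Fix such a $\zeta$.

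The coefficient of $z^n$ in $q$ is $-\overline{p(0)}\neq 0$, so $q_\zeta$ has degree $n_1+\dots+n_d$. It has no roots in $\D$, and $\tilde q=-q$, so all of its roots $\xi$ lie on $\T$. Each point $\xi\zeta$ belongs to $X$, and therefore each root is simple. The slices of $f$ and $f_v$ equal $1$ at $t=0$ and $-1$ at $t=\infty$. Their partial fraction expansions are thus
\[
f(t\zeta)=\sum_\xi a_\xi\frac{\xi+t}{\xi-t},\qquad
f_v(t\zeta)=\sum_\xi a_\xi\Big(1+\frac{v(\xi\zeta)}{p(\xi\zeta)}\Big)\frac{\xi+t}{\xi-t},
\]
with $a_\xi>0$. If $v/p\geq-1$ on $X$, it follows that $\re f_v\geq0$ on $r\T^d$ for every $r<1$. The minimum principle then gives $f_v\in PRP_d$. This proves \eqref{claim}.

Now $f_v\in\mcF(f)$ if and only if $f_v$ and $f_{-av}$ both lie in $PRP_d$ for some $a>0$. By \eqref{claim}, this says that $-1\leq v/p\leq 1/a$ on $X$ for some $a>0$. Together with Theorem \ref{McDonald}, this proves Theorem \ref{criterion}. \qed

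\medskip

We can now dispose of one implication in the main theorem.

\begin{proof}[Proof that (1) implies (2) in Theorem \ref{main}]
Send $x\in X$ to the functional $v\mapsto v(x)/p(x)$ on $W$. This is a semialgebraic map from $X$ to $W^*$, and it is bounded by the definition of $W$. Since $\dim X\leq d-1$, the closure $S$ of its image is a compact semialgebraic set of dimension at most $d-1$. By Theorem \ref{criterion}, the map $v\mapsto f_v$ is an affine isomorphism of $S^\circ$ onto $\mcF(f)$.
\end{proof}

Clearly (3) implies (1). The next five sections show that (2) implies (3). From now on $d\geq2$.

\section{Preliminaries for Theorem \ref{main}}

For a measure $\mu$ on $\T^d$, let $\hat\mu(\alpha)=\int \bar z^\alpha\,d\mu$, and let $\spec\mu\subset\Z^d$ be the support of $\hat\mu$. Functions on $\T^d$ are identified with measures by means of normalized Haar measure. We identify trigonometric polynomials with Laurent polynomials. The \emph{degree} of one is the largest value of $|\alpha|_\infty$ on its spectrum.

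A frequency $\alpha$ is \emph{mixed} if it has both a positive and a negative entry. We write
\[
\mix\mu=\sum_{\alpha\text{ mixed}}\hat\mu(\alpha)z^\alpha
\]
for the mixed part of the Fourier series of $\mu$. An \emph{RP-measure} is a real measure with $\mix\mu=0$. By \cite[Chapter 2]{FTIP}, the formula
\begin{equation}\label{fmu}
f(z)=\hat\mu(0)+2\sum_{\alpha\geq0,\ \alpha\neq0}\hat\mu(\alpha)z^\alpha
\end{equation}
identifies $PRP_d$ with the set of RP probability measures, topologized by convergence of Fourier coefficients. In these terms,
\[
\mcF(\mu)=\{\lambda\in PRP_d:\lambda\leq C\mu\text{ for some } C\}.
\]

\begin{lemma}\label{rational}
Let $q$ be a nonzero polynomial. The RP-measures carried by $\{q=0\}\cap\T^d$ form a finite dimensional space, and the probability measures among them belong to $PRPR_d$.
\end{lemma}

\begin{proof}
Let $\mu$ be such a measure, and define $f$ by \eqref{fmu}. The Fourier series of $2\mu$ is $f+\bar f$. Since $q\mu=0$, we have $qf=-q\bar f$ as formal series. The exponents on the left are nonnegative, and those on the right are at most the multidegree of $q$. So $qf$ is a polynomial of multidegree at most that of $q$, and this polynomial determines $\mu$.

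Since $\mu$ is singular, $\re f$ has radial limit zero almost everywhere \cite[Section 2.3]{FTIP}. If $\mu$ is a probability measure, the Cayley transform of $f$ is therefore rational and inner.
\end{proof}

\begin{definition}
A \emph{sheet} is a compact connected real analytic hypersurface in $\T^d$ on which some nonzero polynomial vanishes.
\end{definition}

\begin{lemma}\label{sheets}
Let $Z$ be a finite union of sheets. There is a polynomial $q$, divisible by no $z_j$, that vanishes on $Z$ and divides every Laurent polynomial vanishing on $Z$. There is also a vector $a$ of positive integers such that the groups
\[
\Lambda_M=\{z\in\T^d: z^{Ma}=1\},\qquad M\geq1,
\]
are finite unions of sheets and have the following properties.
\begin{enumerate}
\item $q\neq0$ almost everywhere on $\Lambda_M$, with respect to its Haar measure.
\item Given $C$, for all large $M$, every trigonometric polynomial of degree at most $C$ that vanishes on $\Lambda_M\cap Z$ vanishes on $Z$.
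\end{enumerate}
\end{lemma}

\begin{proof}
By analyticity, each sheet $Z_i$ of $Z$ lies in the zero set of an irreducible polynomial $q_i$. The torus is totally real, so it meets a complex algebraic set of dimension $d-2$ in real dimension at most $d-2$. Hence $q_i$ divides every Laurent polynomial that vanishes on $Z_i$. Let $q$ be the product of the distinct $q_i$.

A character $z^a$ with $a$ positive and primitive is constant on $Z_i$ for at most one $a$. Since $d\geq2$, we can choose a positive primitive $a$ such that $z^a$ is constant on no $Z_i$.

The components of $\Lambda_M$ are sheets of the form $\{z^a=c\}$, and $z^a-c$ is irreducible. If (1) failed, then $q$ would vanish on one of these components. Then $z^a-c$ would be one of the $q_i$ up to a unit, and $z^a$ would be constant on $Z_i$. This proves (1).

The image under $z^a$ of any nonempty relatively open subset of $Z_i$ contains an arc. Hence, for every $\varepsilon>0$, the set $\Lambda_M\cap Z$ is $\varepsilon$-dense in $Z$ when $M$ is large. The restrictions to $Z$ of the trigonometric polynomials of degree at most $C$ form a finite dimensional space, so those of supremum norm one are equicontinuous. This gives (2).
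\end{proof}

\section{Totally real covers}\label{covers}

Put $k=d-1\geq1$, and fix a nonempty compact semialgebraic set $S\subset\R^e$ of dimension at most $k$. Let $\mcR$ be the ring of real trigonometric polynomials on $\T^k$. The goal of this section is to parametrize $S$ by a cover of $\T^k$ with no complex sheets.

\begin{prop}\label{propcover}
There are a monic polynomial $G\in\mcR[u]$ and polynomials $P_0,\dots,P_e\in\mcR[u]$ with the following properties.
\begin{enumerate}
\item For each $x\in\T^k$, all roots of $G(x,\cdot)$ are simple and lie in $(-1,1)$.
\item $P_0>0$ on $\Sigma=\{(x,u): G(x,u)=0\}$, and $(P_1,\dots,P_e)/P_0$ maps $\Sigma$ onto $S$.
\end{enumerate}
\end{prop}

The first step is a standard consequence of resolution of singularities.

\begin{lemma}\label{uniform}
The set $S$ is a finite union of sets $\pi(Y(\R))$. Here each $Y$ is a smooth, geometrically irreducible, projective real variety of dimension $k$, and $\pi$ is a rational map to affine $e$-space that is regular at every real point of $Y$.
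\end{lemma}

\begin{proof}
By \cite[Theorem 2.7.2]{BCR}, $S$ is a finite union of sets $\{g_1\geq0,\dots,g_r\geq0\}$. Such a set is the projection of the compact real algebraic set $\{t_1^2=g_1,\dots,t_r^2=g_r\}$, which has the same dimension. So it suffices to treat an irreducible compact real algebraic set $V$.

Let $Y$ be a resolution \cite{Hironaka} of the projective closure of $V$. Since $Y$ is smooth, the real points lying over the nonsingular part of $V$ are dense in $Y(\R)$. As $V$ is compact, the image of $Y(\R)$ lies in $V$. This image contains all nonsingular points of $V$, and the singular points are handled by induction on the dimension. A smooth irreducible real variety with a real point is geometrically irreducible. Finally, multiply $Y$ by a projective space to make its dimension $k$.
\end{proof}

The Jacobian argument in the next lemma is Scheiderer's \cite{Sch1}; see \cite{BKP} for recent work on totally real divisors. We include it because we need the divisor to be reduced and to pass through a given point.

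\begin{lemma}\label{realfiber}
Let $Y$ be as in Lemma \ref{uniform}, embedded in projective space, and let $y\in Y(\R)$. There are real forms $F_1,\dots,F_k$ that meet transversally on $Y$ in a finite set which contains $y$ and consists of real points only.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_{k-1}$ be general real quadrics through $y$. By Bertini's theorem they cut out transversally a smooth curve $C\subset Y$, which is geometrically connected by \cite[III.7.9]{Hartshorne}. Let $H$ be the hyperplane class of $C$, let $\delta$ be its degree, and let $g$ be the genus of $C$. For large $m$, every real effective divisor in $|mH|$ is cut out by a real form of degree $m$. It is therefore enough to find, for some arbitrarily large $m$, a member of $|mH|$ that consists of distinct real points and contains $y$.

If $g=0$, any $m\delta$ distinct real points including $y$ will do. Suppose $g\geq1$. Let $J$ be the compact Lie group of real points of the Jacobian, and let $J^0$ be its identity component. Fix an open arc $I\subset C(\R)$ around $y$. Then $[x-y]\in J^0$ for all $x\in I$.

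Choose $g$ distinct points of $I\setminus\{y\}$ such that no nonzero holomorphic differential vanishes at all of them. Take small arcs $I_1,\dots,I_g\subset I$ around these points, with disjoint closures that avoid $y$. The Abel map
\[
(x_1,\dots,x_g)\mapsto\sum_i[x_i-y]
\]
is then a diffeomorphism from $I_1\times\dots\times I_g$ onto an open set $\Omega\subset J^0$. Since $J^0$ is compact and connected, the $r$-fold sum $\Omega+\dots+\Omega$ equals $J^0$ for all large $r$.

Take $m$ large and divisible by the order of $J/J^0$. Write $m\delta=1+s+rg$ with $0\leq s<g$. Pick distinct points $y_1,\dots,y_s\in I\setminus\{y\}$ outside the arcs $I_i$. The class of
\[
mH-y-y_1-\dots-y_s-rg\,y
\]
lies in $J^0$, so it is a sum of $r$ elements of $\Omega$. Thus $mH$ is linearly equivalent to $y+y_1+\dots+y_s$ plus $rg$ points of the arcs $I_i$. We may assume $r\geq3$. Then any two of the $r$ summands can be perturbed freely, with a third absorbing the change. After finitely many such perturbations, all the points are distinct.
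\end{proof}

\begin{proof}[Proof of Proposition \ref{propcover}]
Fix $Y$ and $\pi$ from Lemma \ref{uniform} and a point $y\in Y(\R)$. Take $F_1,\dots,F_k$ from Lemma \ref{realfiber}, and a real linear form $L$ that vanishes at none of their common zeros on $Y$. Let $Y_L$ be the affine variety $Y\setminus\{L=0\}$. The forms $F_1,\dots,F_k,L$ have no common zero on $Y$, so
\[
\varphi=(F_1/L^{\deg F_1},\dots,F_k/L^{\deg F_k})
\]
is a finite morphism from $Y_L$ to affine $k$-space. It is flat because $Y_L$ is smooth. The fiber $\varphi^{-1}(0)$ is reduced and consists of real points.

Choose $u\in\R[Y_L]$ separating the points of this fiber. Let $G(t,U)\in\R[t][U]$ be the characteristic polynomial of multiplication by $u$ on the locally free $\R[t]$-module $\R[Y_L]$. Its roots are the values of $u$ on $\varphi^{-1}(t)$. They are real and simple for $t=0$, and hence for all $t$ in a small cube $Q=[-\varepsilon,\varepsilon]^k$. Consequently $\varphi^{-1}(Q)$ consists of real points, and $(\varphi,u)$ maps it bijectively onto $\{t\in Q,\ G(t,U)=0\}$.

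For $w\in\R[Y_L]$, the trace of $w\,G(t,U)/(U-u)$ is a polynomial in $t$ and $U$. At $U=u$ it equals $w\,\partial_UG$. Write $\pi=(w_1,\dots,w_e)/w_0$, with $w_i\in\R[Y_L]$ and $w_0\neq0$ on the finite set $\varphi^{-1}(0)$. Shrink $Q$ so that $w_0\neq 0$ on $\varphi^{-1}(Q)$. Then the functions
\[
P_i=(w_i\,\partial_UG)(w_0\,\partial_UG),\qquad 0\leq i\leq e,
\]
are polynomials in $t$ and $u$. On $\varphi^{-1}(Q)$ they satisfy $P_0>0$ and $\pi=(P_1,\dots,P_e)/P_0$.

Now substitute $t_i=\varepsilon\re x_i$ with $x\in\T^k$. We obtain data with real simple roots that satisfy (2), except that the image is $\pi(\varphi^{-1}(Q))$ instead of $S$. The set $\varphi^{-1}(Q)$ is a neighborhood of $y$ in the compact space $Y(\R)$. Hence finitely many such data $(G_b,P_{b,i})$ have images whose union is $S$.

Translate the variable $u$ in each of them so that the roots of different $G_b$ lie in disjoint intervals. Put
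\[
G=\prod_bG_b,\qquad P_i=\sum_bP_{b,i}\prod_{c\neq b}G_c^2 .
\]
Rescaling $u$ moves all the roots into $(-1,1)$, and we divide $G$ by a constant to keep it monic.
\end{proof}

\section{A measure attached to $S$}\label{secmeasure}

We now place the cover $\Sigma$ inside $\T^d$, in a position where it carries a measure with good Fourier coefficients.

\begin{prop}\label{propmeasure}
There are a finite union of sheets $X_0\subset\T^d$, a positive measure $\omega$ with support $X_0$, and real trigonometric polynomials $P_0,\dots,P_e,h$ with the following properties.
\begin{enumerate}
\item $S^\circ=\{y\in\R^e: P_0+\sum_{j=1}^ey_jP_j\geq0\text{ on }X_0\}$.
\item For every trigonometric polynomial $P$, the series $\mix(P\omega)$ has finitely many terms.
\item The function $h$ is nonnegative and has finitely many zeros. The only RP-measure $\sigma$ satisfying $|\sigma|\leq Ch\omega$ for some $C$ is $\sigma=0$.
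\end{enumerate}
\end{prop}

\begin{proof}
Take $G$ and $P_j$ from Proposition \ref{propcover}, and let $r$ be the degree of $G$ in $u$. The expression
\[
(2i\zeta)^r\,G\Big(x,\frac{\zeta-\zeta^{-1}}{2i}\Big)
\]
is a monic polynomial in $\zeta$ of degree $2r$. Its coefficients are trigonometric polynomials in $x$, say of degree at most $E$. Its roots are the $2r$ distinct points $\zeta\in\T$ with $G(x,\im\zeta)=0$.

Let $s_l(x)$ be the sum of $\zeta^{-l}$ over these roots. By Newton's identities and complex conjugation, $s_l$ is a trigonometric polynomial of degree at most $E|l|$ for each $l\in\Z$. Integrating the counting measure of the roots over $x\in\T^k$ gives a positive measure on $\T^k\times\T$ with Fourier series $\sum_ls_l(x)\zeta^l$. Pull this measure back by the covering homomorphism
\[
\T^d\to\T^k\times\T,\qquad x=(z_1,\dots,z_k),\quad \zeta=(z_1\cdots z_d)^{E+1}.
\]
We obtain a positive measure $\omega$ on $\T^d$ with Fourier series
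\[
\sum_{l\in\Z}s_l(z_1,\dots,z_k)\,(z_1\cdots z_d)^{(E+1)l}.
\]
For $l\neq0$, every entry of every frequency in the $l$th term has the sign of $l$ and absolute value at least $|l|$. This proves (2).

The support of $\omega$ is $X_0=\{z\in\T^d: G(x,\im\zeta)=0\}$. It is an unramified real analytic cover of $\T^k$, so it is a finite union of sheets. The map $z\mapsto(x,\im\zeta)$ sends $X_0$ onto $\Sigma$ and turns the $P_j$ into trigonometric polynomials on $\T^d$. This gives (1).

For (3), let $W_0$ be the space of real $\phi\in L^\infty(\omega)$ such that $\phi\omega$ is an RP-measure. It is finite dimensional by Lemma \ref{rational}. By the differentiation theorem for Radon measures, at $\omega$-almost every point $\xi$ the $\omega$-averages of each $\phi\in W_0$ over small balls about $\xi$ converge. Their limit $\phi(\xi)$ is linear in $\phi$, and these functionals separate $W_0$. So finitely many of them, at points $\xi_1,\dots,\xi_m$, already separate $W_0$. Put
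\[
h(z)=\prod_{i=1}^m\|z-\xi_i\|^2,
\]
using the Euclidean norm of $\C^d$. If $\phi\in W_0$ and $|\phi|\leq Ch$ almost everywhere, then $\phi(\xi_i)=0$ for all $i$. Hence $\phi=0$.
\end{proof}

\section{Rigid measures}\label{rigid}

Let $\mcO$ be the orthant $\{\alpha\in\Z^d:\alpha_1\geq0,\ \alpha_2,\dots,\alpha_d\leq0\}$.

\begin{definition}
A trigonometric polynomial $A$ is \emph{$\mcO$-stable} if $A(z)=A^\flat(z_1,\bar z_2,\dots,\bar z_d)$ for a polynomial $A^\flat$ with no zeros in the closed polydisk.
\end{definition}

In that case both $A$ and $1/A$ have spectrum in $\mcO$.

The next proposition replaces $|A|^2$ by a singular measure with the same mixed part. Rudin \cite[Section 2.4]{FTIP} does this by multiplying with the Haar measure of a subgroup of high order. We add a term that makes the density vanish as often as possible, in the spirit of Knese's saturated polynomials. The resulting measure stays rigid even in the presence of an arbitrary measure on previously chosen sheets.

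\begin{prop}\label{proprigid}
Let $A$ be $\mcO$-stable, let $Z$ be a finite union of sheets, and let $D$ be a positive integer. There is a positive measure $\nu$ with the following properties.
\begin{enumerate}
\item $\nu$ is carried by a finite union of sheets, and $\nu(Z)=0$.
\item $\nu-|A|^2$ is an RP-measure whose Fourier coefficients vanish on $[-D,D]^d$.
\item Suppose that $0\leq\lambda\leq\nu$, that $\tau$ is a measure carried by $Z$, and that all mixed frequencies of $\lambda+\tau$ lie in $[-D,D]^d$. Then $\lambda$ is a constant multiple of $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $q$ and $a$ from Lemma \ref{sheets}. Write $\deg_iq$ for the degree of $q$ in $z_i$, and enlarge $D$ so that $\deg_iq\leq D$ for all $i$. Let $M$ be large, and put $N=Ma$. Throughout the proof, $C$ denotes constants that depend only on $A,q,a,D$, and the required size of $M$ depends only on these data.

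Let $m_N$ be the Haar probability measure of $\Lambda=\Lambda_M$. Its Fourier series is $\sum_{l\in\Z}z^{lN}$. Define
\[
R=\tfrac12\,\big|A+z_1^{N_1}\bar A\big|^2=|A|^2+\re\big(z_1^{N_1}\bar A^2\big),
\qquad \nu=R\,m_N .
\]

Property (1) follows from Lemma \ref{sheets}(1). For (2), note that the frequencies of $|A|^2z^{lN}$ with $l\neq0$ are large and not mixed. Since $\spec\bar A^2\subset-\mcO$, the frequencies of $z_1^{N_1}\bar A^2$ lie in the box $0\leq\alpha\leq N$, within distance $C$ of its vertex $(N_1,0,\dots,0)$. Their translates by multiples of $N$ are therefore also large and not mixed. This proves (2).

We prove (3) in four steps. Write $\lambda=g\nu$ with $0\leq g\leq1$.

\medskip\noindent\emph{Step 1: $q\lambda$ has a polynomial density.}
We have $q\lambda=q(\lambda+\tau)$ and $\spec q\subset\prod_i[0,\deg_iq]$. The hypothesis on $\lambda+\tau$ therefore gives
\begin{equation}\label{vanish}
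\widehat{q\lambda}(\alpha)=0\quad\text{if } |\alpha|_\infty>2D
\text{ and } \alpha_i>\deg_iq,\ \alpha_j<0\text{ for some } i,j.
\end{equation}
Since $q\lambda$ is carried by $\Lambda$, its Fourier coefficients are periodic with period $N$. Given $\alpha\in\spec(q\lambda)$, let $l$ be the least integer with $\alpha+lN\geq0$. Then $\alpha+(l-1)N$ has a negative entry, so by \eqref{vanish} all of its entries are at most $2D$. Hence every frequency of $q\lambda$ is congruent modulo $N$ to a point of the box
\[
\mathcal B=\{\alpha: 0\leq\alpha_i\leq N_i+2D\text{ for all }i\}.
\]
It follows that $q\lambda=\Pi\,m_N$ for a polynomial $\Pi$ with spectrum in $\mathcal B$. Thus $\Pi=qgR$ almost everywhere on $\Lambda$. By continuity, $|\Pi|\leq CR$ everywhere on $\Lambda$.

\medskip\noindent\emph{Step 2: the spectrum of $qg\,m_N$ stays near the line $\R a$.}
Fix $j\geq2$, and put
\[
\ell_j(\alpha)=a_j\alpha_1-a_1\alpha_j,\qquad T_j=Ma_1a_j.
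\]
Let $t\in\T$ act on $\Lambda$ by multiplying $z_1$ by $t^{a_j}$ and $z_j$ by $t^{-a_1}$. On an orbit, $z^\alpha$ is a constant multiple of $t^{\ell_j(\alpha)}$.

On each orbit $A$ is a polynomial in $t$ of degree at most $C$, with no zeros in the closed disk. So $z_1^{N_1}\bar A/A$ is a Blaschke product in $t$ of degree $T_j$. Consequently $B=A+z_1^{N_1}\bar A$ is a polynomial in $t$ of degree $T_j$ whose zeros are simple and lie on $\T$. The function $R$ is a nonzero constant multiple of $t^{-T_j}B^2$. In particular, $R>0$ almost everywhere on $\Lambda$.

On the same orbit, $\Pi$ is a Laurent polynomial in $t$ with exponents in $[-T_j-C,\,T_j+C]$. It is divisible by $B^2$ because $|\Pi|\leq CR$. Hence $qg=\Pi/R$ is a Laurent polynomial in $t$ with exponents in $[-C,C]$. By Fubini's theorem,
\begin{equation}\label{strip}
|\ell_j(\beta)|\leq C\quad\text{for all }\beta\in\spec(qg\,m_N)\text{ and all } j\geq 2.
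\end{equation}

\medskip\noindent\emph{Step 3: $qg\bar A^2$ has bounded degree.}
Put $\eta=qg\bar A^2m_N$. We have
\[
q\lambda=qg|A|^2m_N+\tfrac12z_1^{N_1}\eta+\tfrac12\bar z_1^{N_1}qgA^2m_N .
\]
By \eqref{strip}, on the spectra of these three terms $\ell_2$ is within $C$ of $0$, $T_2$ and $-T_2$, respectively. For large $M$ the three spectra are therefore disjoint. So if $\beta\in\spec\eta$, then $\beta+(N_1,0,\dots,0)\in\spec(q\lambda)$.

After changing $\beta$ modulo $N$, we may assume that this last point lies in $\mathcal B$. Then $\beta_1\leq2D$, and $\beta_j\geq0$ for $j\geq2$. Since also $|\ell_j(\beta)|\leq C$ for all $j\geq 2$, we conclude that $|\beta|_\infty\leq C$.

By periodicity, $(\beta_1,\beta_2-N_2,\dots,\beta_d-N_d)$ lies in $\spec(q\lambda)$ as well. Its second entry is less than $-2D$, so \eqref{vanish} forces $\beta_1\leq\deg_1q$. We have shown that
\[
qg\bar A^2=Q\quad\text{almost everywhere on }\Lambda,
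\]
where $Q$ is a trigonometric polynomial of degree at most $C$ with
\begin{equation}\label{specQ}
\spec Q\subset\{\beta:\beta_1\leq\deg_1q,\ \ \beta_2,\dots,\beta_d\geq0\}.
\end{equation}

\medskip\noindent\emph{Step 4: $g$ is constant.}
By continuity, $|Q|\leq C|q|$ everywhere on $\Lambda$. So $Q$ vanishes on $\Lambda\cap Z$. By Lemma \ref{sheets}, it vanishes on $Z$, and $Q=qQ_1$ for a Laurent polynomial $Q_1$ of degree at most $C$. No $z_j$ divides $q$. Comparing extreme exponents in \eqref{specQ} therefore gives $\spec Q_1\subset-\mcO$.

By Lemma \ref{sheets}(1), we have $g=Q_1/\bar A^2$ almost everywhere on $\Lambda$. Since $g$ is real, $Q_1A^2-\bar Q_1\bar A^2$ vanishes on $\Lambda$. This polynomial has degree at most $C$, so its frequencies are distinct modulo $N$ when $M$ is large. Hence it vanishes identically. Thus $Q_1/\bar A^2$ is a real function on all of $\T^d$ with spectrum in $-\mcO$. Since $\mcO\cap(-\mcO)=\{0\}$, it is constant.
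\end{proof}

To use the proposition we need a supply of squares with prescribed mixed part.

\begin{lemma}\label{square}
If $\Gamma$ is a real trigonometric polynomial with only mixed frequencies, then there is a nonzero trigonometric polynomial $c$ with $\mix|c|^2=-\Gamma$.
\end{lemma}

\begin{proof}
Write $-\Gamma=2\re\sum_{l=1}^Lu_lz^{\gamma_l}$ with each $\gamma_l\in\spec\Gamma$. Take an integer $M>2\deg\Gamma$, and set
\[
c=1+\sum_{l=1}^L(z_1\cdots z_d)^{lM}(1+u_lz^{\gamma_l}).
\]
In $|c|^2$, the diagonal terms add up to a constant minus $\Gamma$. The cross terms have no mixed frequencies.
\end{proof}

\begin{lemma}\label{background}
Every nonempty open subset of $PRP_d$ contains a measure of the form $\rho=\sum_{i=1}^I|B_i|^2$, with each $B_i$ an $\mcO$-stable polynomial.
\end{lemma}

\begin{proof}
Let $\mu$ belong to the open set. Let $\kappa_0$ be a convex combination of a Fej\'er kernel and the constant $1$, with positive weight on the constant. Put $\kappa(z)=\prod_j\kappa_0(z_j)$. We can choose $\kappa_0$ so that $\rho=\kappa*\kappa*\mu$ is still in the open set. By the one variable Fej\'er--Riesz theorem, $\kappa=|B|^2$ with $B$ an $\mcO$-stable polynomial.

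Let $\mathcal G\subset\T^d$ be the group of points whose coordinates are $L$th roots of unity, where $L>2\deg\kappa$. Averaging over $\mathcal G$ integrates trigonometric polynomials of degree at most $2\deg\kappa$ exactly. Hence
\[
\rho(z)=\frac1{|\mathcal G|}\sum_{\gamma\in\mathcal G}(\kappa*\mu)(\gamma)\,|B(z\bar\gamma)|^2 .
\]
The coefficients are positive, and each $B(z\bar\gamma)$ is $\mcO$-stable.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{completion}

Let $K=S^\circ$ be compact, where $S\subset\R^e$ is compact and semialgebraic of dimension at most $d-1$. We may assume that $S$ is nonempty. Let $U\subset PRP_d$ be open and nonempty. Take $X_0,\omega,h$ and the $P_j$ from Proposition \ref{propmeasure}. Take $\rho=\sum_i|B_i|^2\in U$ from Lemma \ref{background}.

Choose a simplex containing $K$ in its interior, and pass to barycentric coordinates. After replacing the $P_j$ by linear combinations, we have
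\begin{equation}\label{bary}
K=\Big\{y\in\R^{e+1}:\ \sum_{j=0}^ey_j=1,\ \ P_y\geq0\text{ on }X_0\Big\},
\qquad P_y=\sum_{j=0}^ey_jP_j .
\end{equation}
All coordinates $y_j$ are positive on $K$.

The measure $P_yh\omega$ is positive exactly when $P_y\geq 0$ on $X_0$. We will add rigid measures that cancel its mixed part and whose weights record $y$.

\subsection*{The construction}

Let $q_0$ be a nonzero polynomial that vanishes on $X_0$, and let $E$ be its degree. Call a family of trigonometric polynomials \emph{separated} if the spectrum of each member lies in $\mcO$, at $\ell^\infty$-distance greater than $E$ from all of the following:
\begin{itemize}
\item the coordinate hyperplanes;
\item the spectra of the other members;
\item the spectra of all the $|B_i|^2$.
\end{itemize}

Choose $\beta_1,\dots,\beta_I\in\mcO$ so that the polynomials $b_i=z^{\beta_i}\bar B_i$ are separated. For $0\leq j\leq e$ put
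\begin{equation}\label{Gamma}
\Gamma_j=\mix(P_jh\omega)+2\re\sum_ib_i .
\end{equation}
By Proposition \ref{propmeasure}(2), this is a real trigonometric polynomial with only mixed frequencies. Lemma \ref{square} provides $c_j\neq0$ with $\mix|c_j|^2=-\Gamma_j$. Multiplying each $c_j$ by a monomial, we arrange that the whole family $b_1,\dots,b_I,c_0,\dots,c_e$ is separated.

Next choose real numbers $t_j>\sup|c_j|$ so that
\[
T=\int P_jh\,d\omega+t_j^2+\|c_j\|_2^2
\]
is positive and does not depend on $j$. For small $\delta>0$, the polynomials
\[
B_i+\delta z^{\beta_i}\quad(1\leq i\leq I),\qquad
\frac{t_j\pm c_j}{\sqrt2}\quad(0\leq j\leq e)
\]
are all $\mcO$-stable. List them in any order as $A_1,\dots,A_m$. Let $D$ be at least the degree of each $|A_r|^2$.

Apply Proposition \ref{proprigid} to $A_1,\dots,A_m$ in turn. At each stage, take for $Z$ the union of $X_0$ and the sheets carrying the measures already constructed. Denote the resulting measures by $\nu_i$ and $\nu_j^\pm$, according to the two types of $A_r$. These measures and $\omega$ are mutually singular. By Proposition \ref{proprigid}(2),
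\begin{equation}\label{mixes}
\mix\nu_i=\mix|B_i|^2+2\delta\re b_i,\qquad
\mix\nu_j^\pm=-\tfrac12\Gamma_j\pm t_j\re c_j .
\end{equation}

For $y\in\R^{e+1}$ define
\[
\mu_y=\delta P_yh\omega+\Big(\sum_jy_j\Big)\sum_i\nu_i+\delta\sum_jy_j(\nu_j^++\nu_j^-).
\]
The map $y\mapsto\mu_y$ is linear, and it is injective by mutual singularity. Since $\sum_i\mix|B_i|^2=\mix\rho=0$, equations \eqref{Gamma} and \eqref{mixes} show that every $\mu_y$ is an RP-measure. Its total mass is $\Delta\sum_jy_j$, where $\Delta=1+\delta T+I\delta^2$. For $y\in K$ it is positive. Hence
\[
\Phi(y)=\mu_y/\Delta
\]
is an injective affine map from $K$ into $PRP_d$. Each $\Phi(y)$ is carried by finitely many sheets, so it belongs to $PRPR_d$ by Lemma \ref{rational}.

We can also arrange that $\Phi(K)\subset U$. Indeed, for $y\in K$, the Fourier coefficients of $\mu_y$ on $[-D,D]^d$ agree with those of
\[
\delta P_yh\omega+\sum_i|B_i+\delta z^{\beta_i}|^2+\delta\sum_jy_j(t_j^2+|c_j|^2).
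\]
This measure differs from $\rho$ by $O(\delta)$ in total variation, uniformly for $y\in K$ and independently of $D$. So it suffices to choose $\delta$ small and $D$ large before applying Proposition \ref{proprigid}.

\subsection*{Identification of the face}

Fix $y^0$ in the relative interior of $K$. We claim that
\[
\mcF(\Phi(y^0))=\Phi(K).
\]
Every segment from a point of $K$ to $y^0$ can be prolonged within $K$. So the right side is contained in the left.

Conversely, let $\lambda\in PRP_d$ satisfy $\lambda\leq C\mu_{y^0}$. Decompose $\lambda$ as a sum of positive measures, one dominated by a multiple of $h\omega$ and one dominated by a multiple of each rigid measure. Call the first of these $\lambda_0$.

Consider the rigid measure constructed last. Apply Proposition \ref{proprigid}(3) to its piece of $\lambda$, after rescaling, with $\tau$ equal to the sum of all the other pieces. We find that this piece is a constant multiple of the rigid measure. Its mixed frequencies then lie in $[-D,D]^d$, and so the same is true of the sum of the remaining pieces. We may therefore repeat the argument with the preceding rigid measure, and so on. The result is
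\[
\lambda=\lambda_0+\sum_iw_i\nu_i+\delta\sum_j(y_j^+\nu_j^++y_j^-\nu_j^-),
\qquad w_i,\ y_j^\pm\geq0 .
\]

Put $y_j=(y_j^++y_j^-)/2$ and $s=\sum_jy_j$. Consider the real measure
\[
\sigma=\lambda_0-\delta P_yh\omega .
\]
It is carried by $X_0$, and $|\sigma|$ is at most a multiple of $h\omega$. From $\mix\lambda=0$, \eqref{Gamma} and \eqref{mixes}, we obtain
\begin{equation}\label{sigma}
\mix\sigma=-\sum_iw_i\mix|B_i|^2+2\delta\sum_i(s-w_i)\re b_i
-\delta\sum_j(y_j^+-y_j^-)\,t_j\re c_j .
\end{equation}

Let $b$ be any member of the separated family. Every frequency within distance $E$ of $\spec b$ is mixed. By \eqref{sigma} and separation, at all these frequencies $\hat\sigma=\theta\,\hat b$, where
\[
\theta=\delta(s-w_i)\ \text{ if } b=b_i,\qquad
\theta=-\tfrac12\delta t_j(y_j^+-y_j^-)\ \text{ if } b=c_j .
\]
For $\alpha\in\spec(q_0b)$, the coefficient $\widehat{q_0\sigma}(\alpha)$ involves only these frequencies. So it equals $\theta\,\widehat{q_0b}(\alpha)$. But $q_0\sigma=0$ and $q_0b\neq0$, and therefore $\theta=0$.

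We conclude that $w_i=s$ for all $i$ and $y_j^+=y_j^-=y_j$ for all $j$. Now \eqref{sigma} reads $\mix\sigma=-s\mix\rho=0$. By Proposition \ref{propmeasure}(3), $\sigma=0$. Thus $\lambda=\mu_y$, and comparing masses gives $s=1/\Delta$.

Finally, $\delta P_yh\omega=\lambda_0\geq0$. Since $\omega$ has support $X_0$ and $h$ has only finitely many zeros, $P_y\geq0$ on $X_0$. By \eqref{bary}, the point $\Delta y$ lies in $K$, and $\lambda=\Phi(\Delta y)$. This proves the claim, and with it Theorem \ref{main}. \qed

\section{Examples of faces and sums of squares formulas}

\begin{proof}[Proof of Corollary \ref{examples}]
A polytope is affinely isomorphic to the polar of a finite set. A compact convex semialgebraic set of dimension $e\geq1$, placed in $\R^e$ with the origin in its interior, is the polar of the boundary of its own polar. That boundary is compact and semialgebraic of dimension $e-1$. Theorem \ref{main} now gives the first assertion, which includes balls of dimension $e\leq d$.

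Conversely, suppose that $S\subset\R^e$ is compact and $S^\circ$ is an ellipsoid. Then $S^{\circ\circ}=\conv(S\cup\{0\})$ is an ellipsoid with the origin in its interior. Every point of its boundary is extreme and so belongs to $S$. Hence $\dim S\geq e-1$, and Theorem \ref{main} forces $e\leq d$.
\end{proof}

A \emph{spectrahedral shadow} is a linear image of an affine section of a cone of positive semidefinite matrices. This class of sets is closed under affine preimages and under taking polars. We use two theorems of Scheiderer.
\begin{itemize}
\item The convex hull of a compact semialgebraic set of dimension at most one is a spectrahedral shadow \cite{Sch2}.
\item Every semialgebraic set of dimension at least two has a polynomial image whose closed convex hull is not a spectrahedral shadow \cite{Sch3}.
\end{itemize}

\begin{prop}\label{shadow}
If $f\in PRPR_2$, then $\mcF(f)$ is a spectrahedral shadow. For each $d\geq3$ there is an $f\in PRPR_d$ such that $\mcF(f)$ is not a spectrahedral shadow.
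\end{prop}

\begin{proof}
The first statement follows from Theorem \ref{main} and \cite{Sch2}. It can also be read off from \eqref{sos}.

For the second, let $S$ be a polynomial image of a closed disk in $\R^2$ such that $\conv S$ is not a spectrahedral shadow. Pass to the affine hull of $S$, and put the origin in the interior of $\conv S$. Then $S^\circ$ is compact. It is not a spectrahedral shadow, since its polar is $\conv S$. As $\dim S\leq2\leq d-1$, Theorem \ref{main} realizes $S^\circ$ as a face $\mcF(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nosos}]
Take $f\in PRPR_d$ whose face is not a spectrahedral shadow, and write it as in \eqref{fp}. This determines $n$. For $v\in W$ put
\[
H_v=|p+v|^2-|\tilde p+v|^2=|p-\tilde p|^2\re f_v .
\]
This function on $\D^d$ depends affinely on $v$. By \eqref{claim} and Theorem \ref{criterion}, $f_v\in\mcF(f)$ if and only if $H_v\geq0$. In that case
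\[
p+v=\tfrac12(p-\tilde p)(f_v+1)
\]
has no zeros in $\D^d$.

Suppose that some choice of $w_1,\dots,w_r$ and $L$ gave a formula for every polynomial of multidegree at most $n$ without zeros in $\D^d$. Then $f_v\in\mcF(f)$ if and only if $H_v$ lies in the cone of all sums $\sum w_i\sigma_i$. Writing each $\sigma_i$ by means of a Gram matrix shows that this cone is a linear image of a product of cones of positive semidefinite matrices. So $\mcF(f)$ would be an affine preimage of a spectrahedral shadow, and hence a spectrahedral shadow itself. This contradicts the choice of $f$.
\end{proof}

\end{document}
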